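\documentclass{article}
\usepackage[letterpaper, margin=1.0in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[numbers]{natbib}
\usepackage{hyperref}
\title{A Simple 1.64-Approximation for Chromatic Correlation Clustering via Product Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\obj}{obj}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\lp}{lp}
\DeclareMathOperator{\poly}{poly}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\begin{document}
\maketitle

\begin{abstract}
In Chromatic Correlation Clustering (CCC), each pair of vertices is either dissimilar or related by some color, and one seeks a partition into colored clusters that contradicts as few pairs as possible. Lee, Fan, and Lee obtained a randomized $(\frac{18}{11}+\varepsilon)$-approximation by solving and rounding the chromatic cluster LP. Most of their proof goes into solving that LP, through preclustering, an LP hierarchy, correlated rounding, and the repair of a random sample of clusters.

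We give a short, self-contained proof of their theorem that needs none of these steps. One variance calculation shows that a polynomial-size LP, whose solutions are mixtures of product distributions, approximates the chromatic cluster LP within $1+\varepsilon$. Piecewise linear budgets then reduce the triangle analysis to two linear inequalities. The resulting algorithm is deterministic and runs in time $n^{O(1/\varepsilon^2)}\cdot\poly(|L|)$, where $L$ is the set of colors.
\end{abstract}

\section{Introduction}

\textbf{Correlation Clustering (CC)} asks for a partition of a complete graph with edges labeled `$+$' or `$-$' that minimizes the number of `$+$' edges between clusters plus the number of `$-$' edges inside clusters~\citep{bansal}. The best approximation algorithms for it round the \textbf{cluster LP} of Cao et al.~\citep{cao24}, which has a variable for every subset of the vertices.

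\textbf{Chromatic Correlation Clustering (CCC)}~\citep{bonchi} allows several kinds of similarity. The input is a set $V$ of $n\ge2$ vertices, a finite nonempty set $L$ of colors, and a labeling $\phi:\binom V2\to L\cup\{\gamma\}$. A pair $e$ is \emph{negative} if $\phi(e)=\gamma$ and \emph{positive} otherwise. A \emph{clustering} is a partition of $V$ together with a color from $L$ for each part. Its cost is the number of \emph{disagreements}, which are of two kinds:
\begin{itemize}
\item a positive pair $e$ that does not lie inside a cluster of color $\phi(e)$;
\item a negative pair that lies inside a cluster.
\end{itemize}
We write $\opt$ for the minimum cost. CC is the case $|L|=1$.

\subsection{Our Contributions}

We give a new proof of the main theorem of Lee, Fan, and Lee~\citep{source}, in the following slightly stronger form.

\begin{theorem}[Main result]\label{thm:main}
For every $\varepsilon\in(0,1]$, a deterministic algorithm finds a clustering of cost at most $(\frac{18}{11}+\varepsilon)\opt$ in time $n^{O(1/\varepsilon^2)}\cdot\poly(|L|)$.
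\end{theorem}

The ratio is that of~\citep{source}, and our two rounding procedures are deterministic versions of the ones used there. The contribution is the proof, whose only external ingredient is that linear programs can be solved in polynomial time.

\begin{itemize}
\item \textbf{One Explicit LP:} We solve the chromatic cluster LP to within $1+\varepsilon$ of its fractional optimum by solving a single LP of polynomial size. The solution is exactly feasible, and its analysis treats sparse and dense clusters by the same calculation.
\item \textbf{A Linear Triangle Analysis:} Our edge budgets are piecewise linear, so no function has to be minimized over the LP values of a triangle. Two cases remain, each a linear inequality.
\end{itemize}

\subsection{Overview of Techniques}

\paragraph{Linearizing the Cost of a Cluster.}
Twice the cost of a cluster with indicator vector $p$ is $\sum_v p_vD_v(p)$, where the affine function $D_v$ counts the disagreements at $v$. For any guess $b\in\mathbb R^V$ and any $p\in[0,1]^V$,
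\begin{equation}\label{eq:linearize}
p_vD_v(p)\;=\;p_vb_v+p_v\bigl(D_v(p)-b_v\bigr)\;\le\;p_vb_v+\bigl(D_v(p)-b_v\bigr)_+ ,
\end{equation}
where $(x)_+=\max\{x,0\}$. An LP can minimize the right side. Summed over $v$, the left side is twice the expected cost of a set that contains each $v$ independently with probability $p_v$. So if every cluster has a nearly tight guess in some short list, one LP can optimize over mixtures of such random sets, with one block of variables per guess.

\paragraph{Guessing by Sampling.}
Sampling a cluster $S$ directly gives an error of order $\varepsilon|S|^2$, which is too large when $S$ is almost a clique. We instead start from the neighborhood of a typical vertex of $S$, delete its vertices of high degree, and sample the \emph{symmetric difference} between the resulting set and $S$. Both the size and the total degree of this difference are controlled by the cost of $S$. The error therefore becomes multiplicative (Section~\ref{sec:guess}).

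\paragraph{Rounding.}
Following~\citep{cao24,source}, we balance cluster-based rounding against pivot-based rounding. The budget that~\citep{source} gives the pivot algorithm for a positive pair of LP cost $\ell$ is $9\ell^2/(1+\ell)$. We observe that its tangent at $\ell=\frac12$, namely $5\ell-1$, already suffices (Section~\ref{sec:triangle}).

\subsection{Related Work}

For CC, the pivot algorithm of Ailon, Charikar, and Newman~\citep{acn} has ratio $3$, and rounding the standard LP gives $2.06$~\citep{chawla}. Ratios below $2$ came from the Sherali--Adams hierarchy~\citep{cln}, preclustering~\citep{clln}, and the cluster LP~\citep{cao24,cao25}. For CCC, the ratio fell from $4$~\citep{anava} to $3$~\citep{klodt}, $2.5$~\citep{xiu}, $2.15$~\citep{fll25}, and then $\frac{18}{11}+\varepsilon$~\citep{source}. Abbasi et al.~\citep{abbasi} use the cluster LP for a $(2+\varepsilon)$-approximation that also covers a weighted version. The LP solver of~\citep{source} adapts that of~\citep{cao24}, which combines preclustering with the rounding of Raghavendra and Tan~\citep{rt}. Recent algorithms for weighted and constrained CC build on the same framework~\citep{fll26,caoxu}.

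The closest work to our solver is that of Garc\'ia-Soriano and Schohn~\citep{gs}, who obtain a $(1.3865+\varepsilon)$-approximation for CC. They approximate the fractional optimum of the uncolored cluster LP without preclustering, using the ellipsoid method and an approximate separation oracle. The oracle distinguishes three ranges of cluster cost. It handles the middle range by localization and weak regularity, and the low range by approximating a cluster by one neighborhood and applying a degree threshold. The first step of our Lemma~\ref{lem:guess} uses a similar idea. Their solver is faster than ours, at $2^{\poly(1/\varepsilon)}\poly(n)$ time, and also returns a dual solution. Ours needs no separation oracle, regularity lemma, or division into ranges.

Our remaining tools are classical. Enumerating small samples to linearize a quadratic objective is due to Arora, Karger, and Karpinski~\citep{akk}. The variance argument is Maurey's~\citep{pisier}; see Barman~\citep{barman} for algorithmic uses. Inequality~\eqref{eq:linearize} is an estimate of McCormick type~\citep{mccormick}, and giving each guess a scaled block of variables is Balas's disjunctive construction~\citep{balas}. Assigning colors to vertices before pivoting is due to Xiu et al.~\citep{xiu}, and the deterministic choice of pivots to van Zuylen and Williamson~\citep{vzw}.

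\section{Overview of the Framework}

\subsection{Chromatic Cluster LP}

A \emph{colored set} is a pair $(S,c)$ with $S\subseteq V$ and $c\in L$. It \emph{violates} a pair $e$ that meets $S$ if
\[
e\subseteq S\text{ and }\phi(e)\ne c,\qquad\text{or}\qquad e\not\subseteq S\text{ and }\phi(e)\neq\gamma .
\]
In a clustering, $vw$ is a disagreement exactly when the cluster of $v$ violates it. For $v\in S$, let $D_v^c(S)$ be the number of pairs containing $v$ that $(S,c)$ violates, and put $F^c(S)=\sum_{v\in S}D_v^c(S)$. The cost of a clustering is half the sum of $F^c(S)$ over its clusters. The chromatic cluster LP of~\citep{source} can thus be written as
\begin{align}
\text{minimize}\quad&\obj(z)=\frac12\sum_{S,c}F^c(S)\,z_S^c\tag{chromatic cluster LP}\\
\text{subject to}\quad&\sum_{c\in L}\sum_{S\ni v}z_S^c=1\qquad\forall v\in V,\nonumber\\
&z_S^c\ge0\qquad\forall S\subseteq V,\ c\in L.\nonumber
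\end{align}
Its optimum $\lp$ satisfies $0\le\lp\le\opt$. The empty set is allowed for convenience; it costs nothing and covers nothing.

Given a feasible $z$, the \emph{mass} of a family of colored sets is the sum of their variables. Let $y_e$ be the mass of the colored sets containing both ends of $e$, and $y_e^c$ the mass of those among them with color $c$. The \emph{LP cost} of $e$ is
\[
\ell(e)=\begin{cases}1-y_e^{\phi(e)},&e\text{ positive};\\ y_e,&e\text{ negative}.\end{cases}
\]
For either endpoint $v$ of $e$, this is the mass of the colored sets that contain $v$ and violate $e$. Hence $\ell(e)\in[0,1]$ and $\sum_e\ell(e)=\obj(z)$.

\begin{definition}
A solution $z$ is in \emph{product form} if it is given by a list of triples $(\lambda_i,c_i,p_i)$, with rational $\lambda_i>0$, $c_i\in L$, and rational $p_i\in[0,1]^V$, such that
\[
z_S^c=\sum_{i:\,c_i=c}\lambda_i\prod_{v\in S}p_{i,v}\prod_{v\notin S}(1-p_{i,v}).
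\]
\end{definition}

In product form, the colored sets of color $c$ containing $v$ have mass $\sum_{i:c_i=c}\lambda_ip_{i,v}$, and $y_{uv}^c=\sum_{i:c_i=c}\lambda_ip_{i,u}p_{i,v}$. So all these quantities are easy to compute. Section~\ref{sec:solution} proves the following.

\begin{theorem}\label{thm:solution}
For every integer $m\ge1$, a feasible solution $z$ in product form with $\obj(z)\le(1+\frac9m)\lp$ can be computed deterministically in time $n^{O(m^2)}\cdot\poly(|L|)$.
\end{theorem}

\subsection{Algorithmic Framework}

Fix a feasible $z$ in product form. We run two rounding algorithms and return the cheaper clustering. Each algorithm has a budget for every pair: $a(e)$ for the first and $\beta(e)$ for the second. Writing $\ell=\ell(e)$, these are
\[
a(e)=\begin{cases}\dfrac{2\ell}{1+\ell},&e\text{ positive};\\[8pt] \dfrac{\ell}{2-\ell},&e\text{ negative},\end{cases}
\qquad\qquad
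\beta(e)=\begin{cases}\max\{5\ell-1,\,0\},&e\text{ positive};\\ \min\{5\ell,\,3\},&e\text{ negative}.\end{cases}
\]
For a set $W$ of unclustered vertices, define
\[
Y_W(S,c)=\sum_{e\subseteq W,\ e\cap S\ne\emptyset}\Bigl(\one[(S,c)\text{ violates }e]-a(e)\Bigr).
\]

\begin{algorithm}[ht]
\caption{Cluster-Based Rounding}\label{alg:cluster}
\begin{algorithmic}
\State $W\gets V$
\While{$W\ne\emptyset$}
\State Find $(S,c)$ with $S\cap W\neq\emptyset$ and $Y_W(S,c)\le0$
\State Output the cluster $S\cap W$ with color $c$, and set $W\gets W\setminus S$
\EndWhile
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:cluster}
Algorithm~\ref{alg:cluster} can be run in deterministic polynomial time, and its output costs at most $\sum_e a(e)$.
\end{lemma}
\begin{proof}
The colored sets meeting a pair $e$ have mass $2-y_e$. If $e$ is negative, the fraction of this mass that violates $e$ is $y_e/(2-y_e)=a(e)$. If $e$ is positive, the fraction is
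\[
1-\frac{y_e^{\phi(e)}}{2-y_e}\;\le\;1-\frac{1-\ell(e)}{1+\ell(e)}\;=\;a(e),
\]
because $y_e\ge y_e^{\phi(e)}=1-\ell(e)$. Therefore $\sum_{S,c}z_S^cY_W(S,c)\le0$. Sets that miss $W$ contribute zero to this sum, so $\E[Y_W]\le0$ when $(S,c)$ is drawn in proportion to $z$ from the colored sets meeting $W$.

To find an outcome with $Y_W\le0$, order $W$ and condition on the index $i$ of the product form and on the first vertex of $S\cap W$. This leaves polynomially many product distributions on nonempty subsets of $W$, and one of them has $\E[Y_W]\le0$. Each term of $Y_W$ depends on only two vertices, so these expectations can be computed. We then fix the remaining vertices one at a time without increasing the expectation.

Every pair $e$ appears in $Y_W(S,c)$ in exactly one round, the first that removes an endpoint of $e$. It becomes a disagreement exactly when that round's $(S,c)$ violates it. Summing $Y_W(S,c)\le0$ over the rounds proves the bound.
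\end{proof}

For the second algorithm, let $\kappa(v)$ be a color of largest mass among the colored sets containing $v$. Define a graph on $V$ with edge set
\[
H=\{uv:\ \phi(uv)=\kappa(u)=\kappa(v)\}.
\]
A triple of vertices is \emph{bad} if it spans exactly two edges of $H$.

\begin{algorithm}[ht]
\caption{Pivot-Based Rounding}\label{alg:pivot}
\begin{algorithmic}
\State $W\gets V$
\While{$W\ne\emptyset$}
\State For each $w\in W$, let $M_w$ be the set of pairs $uv\subseteq W\setminus\{w\}$ such that $\{u,v,w\}$ is bad
\State Choose $w\in W$ minimizing $\sum_{e\in M_w}(1-\beta(e))$
\State Output the cluster $C=\{w\}\cup\{v\in W:vw\in H\}$ with color $\kappa(w)$, and set $W\gets W\setminus C$
\EndWhile
\end{algorithmic}
\end{algorithm}

\section{Triangle Analysis}\label{sec:triangle}

\begin{lemma}\label{lem:triangle}
Every positive pair $e\notin H$ has $\beta(e)\ge1$. The three budgets $\beta(e)$ of every bad triple sum to at least $3$.
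\end{lemma}
\begin{proof}
A positive pair $e\notin H$ has an endpoint $v$ with $\kappa(v)\ne\phi(e)$. The colored sets of color $\phi(e)$ containing $v$ then have mass at most $\frac12$. Hence $\ell(e)\ge\frac12$ and $\beta(e)\ge\frac32$.

Now let $uv,vw\in H$ and $uw\notin H$. The three vertices have the same color $\kappa(u)=\kappa(v)=\kappa(w)=c$, so $\phi(uv)=\phi(vw)=c$ and $\phi(uw)\ne c$. All budgets are nonnegative, and there are two cases.
\begin{enumerate}
\item \emph{$uw$ is positive.} The pairs $uv$ and $uw$ have different colors, so every colored set containing $u$ violates one of them. Thus $\ell(uv)+\ell(uw)\ge1$, and $\beta(uv)+\beta(uw)\ge5-2=3$.
\item \emph{$uw$ is negative.} Every colored set containing $v$ violates $uv$, violates $vw$, or contains both $u$ and $w$. Thus $\ell(uv)+\ell(vw)+\ell(uw)\ge1$. Either $\beta(uw)=3$, or $\beta(uw)=5\ell(uw)$ and the three budgets sum to at least $5-2=3$.\qedhere
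\end{enumerate}
\end{proof}

\begin{lemma}\label{lem:pivot}
The output of Algorithm~\ref{alg:pivot} costs at most $\sum_e\beta(e)$.
\end{lemma}
\begin{proof}
In every round, Lemma~\ref{lem:triangle} gives
\[
\sum_{w\in W}\sum_{e\in M_w}(1-\beta(e))=\sum_{\text{bad }T\subseteq W}\Bigl(3-\sum_{e\subseteq T}\beta(e)\Bigr)\le0 .
\]
So the chosen pivot satisfies $|M_w|\le\sum_{e\in M_w}\beta(e)$. Among the pairs in $W$, the set $M_w$ consists exactly of the edges of $H$ with one end in $C$ and the non-edges of $H$ with both ends in $C$. In particular, the sets $M_w$ chosen in different rounds are disjoint, and their union $M$ satisfies $|M|\le\sum_{e\in M}\beta(e)$.

An edge of $H$ outside $M$ lies in a cluster of its own color, and a negative pair outside $M$ is separated. So every disagreement outside $M$ is a positive pair not in $H$. By Lemma~\ref{lem:triangle}, such a pair is paid for by its own budget.
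\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that every pair $e$, with $\ell=\ell(e)$, satisfies
\begin{equation}\label{eq:mix}
9a(e)+2\beta(e)\le18\ell .
\end{equation}
If $e$ is positive, then
\[
9\ell-\frac92a(e)=\frac{9\ell^2}{1+\ell}=5\ell-1+\frac{(2\ell-1)^2}{1+\ell},
\]
which is at least both $0$ and $5\ell-1$, hence at least $\beta(e)$. If $e$ is negative and $\ell\le\frac23$, then $9a(e)\le8\ell$ and $2\beta(e)\le10\ell$. If $e$ is negative and $\ell>\frac23$, then $9a(e)\le9\ell$ and $2\beta(e)\le6\le9\ell$. This proves~\eqref{eq:mix}.

Take $z$ from Theorem~\ref{thm:solution} with $m=\lceil15/\varepsilon\rceil$. By Lemmas~\ref{lem:cluster} and~\ref{lem:pivot} and inequality~\eqref{eq:mix}, the cheaper of the two clusterings costs at most
\[
\frac9{11}\sum_ea(e)+\frac2{11}\sum_e\beta(e)\le\frac{18}{11}\obj(z)\le\frac{18}{11}\Bigl(1+\frac9m\Bigr)\lp\le\Bigl(\frac{18}{11}+\varepsilon\Bigr)\opt .
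\]
Both roundings take time polynomial in the input and in the description of $z$.
\end{proof}

\section{Construction of a Near-Optimal Solution in Product Form}\label{sec:solution}

It remains to prove Theorem~\ref{thm:solution}. Let $N[v]$ consist of $v$ and all $w$ such that $vw$ is positive, and let $d_v=|N[v]|-1$. For $c\in L$, define the $V\times V$ matrix $B^c$ by
\[
B^c_{vw}=\begin{cases}2,&v\neq w\text{ and }\phi(vw)=c;\\ 0,&v\ne w\text{ and }\phi(vw)=\gamma;\\ 1,&\text{otherwise}.\end{cases}
\]
Its column $B^c_w$ is supported on $N[w]$, so $\|B_w^c\|_2^2\le4|N[w]|$. For every $v\in V$ and $p\in[0,1]^V$, set
\begin{equation}\label{eq:D}
D_v^c(p)=\sum_{w\ne v}\Bigl(p_w\one[\phi(vw)\ne c]+(1-p_w)\one[\phi(vw)\ne\gamma]\Bigr)=d_v+\sum_{w\in V}p_w-(B^cp)_v .
\end{equation}
This function is affine in $p$ and does not depend on $p_v$. For $v\in S$ we have $D_v^c(\one_S)=D_v^c(S)$, where $\one_S$ is the indicator vector of $S$.

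\subsection{Guessing the Disagreements}\label{sec:guess}

Let $t=m^2$. For every choice of $c\in L$, of vertices $u,w_1,\dots,w_t\in V$, and of integers $1\le s\le n$ and $0\le k\le n$, define
\begin{equation}\label{eq:guess}
K=\{w\in N[u]:|N[w]|\le2s\},\qquad
q=\one_K+\frac kt\sum_{j=1}^t\sigma_{w_j}\one_{\{w_j\}},\qquad
b_v=d_v+s-(B^cq)_v+\frac km ,
\end{equation}
where $\sigma_w=-1$ for $w\in K$ and $\sigma_w=1$ otherwise. We call $(c,b)$ a \emph{guess} and write $\mathcal G$ for the set of guesses. There are $O(n^{t+3}|L|)$ of them, and each $b_v$ is a multiple of $1/t$ of magnitude $O(n)$.

The next lemma says that for every colored set, some guess makes~\eqref{eq:linearize} nearly tight.

\begin{lemma}\label{lem:guess}
For every colored set $(S,c)$ with $S\ne\emptyset$, there is a guess $(c,b)\in\mathcal G$ such that
\begin{equation}\label{eq:tight}
\sum_{v\in S}b_v+\sum_{v\in V}\bigl(D_v^c(\one_S)-b_v\bigr)_+\le\Bigl(1+\frac9m\Bigr)F^c(S).
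\end{equation}
\end{lemma}
\begin{proof}
Write $s=|S|$, $F=F^c(S)$, $D_v=D_v^c(\one_S)$, and $B=B^c$.

\medskip\noindent\emph{Step 1: a set close to $S$.}
If $v\in S$ and $w\in N[v]\triangle S$, then $(S,c)$ violates $vw$. Therefore
\[
|N[v]\triangle S|\le D_v\quad\text{and}\quad|N[v]|\le s+D_v\qquad\text{for all }v\in S.
\]
Choose $u\in S$ with $D_u\le F/s$, define $K$ by~\eqref{eq:guess}, and let $T=S\triangle K$ and $k=|T|$. A vertex $w\in T$ either lies in $N[u]\triangle S$, or lies in $S$ and has $|N[w]|>2s$, which forces $D_w>s$. There are at most $F/s$ vertices of each kind. Moreover, $|N[w]|\le 2s$ on $K$ and $|N[w]|\le s+D_w$ on $S$. Hence
\begin{equation}\label{eq:small}
ks\le2F\qquad\text{and}\qquad\sum_{w\in T}|N[w]|\le2sk+F\le5F .
\end{equation}
If $k=0$, then $q=\one_S$ and $b_v=D_v$ for all $v$, so the left side of~\eqref{eq:tight} equals $F$. Assume now that $k\geq1$.

\medskip\noindent\emph{Step 2: sampling the difference.}
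Draw $w_1,\dots,w_t$ independently and uniformly from $T$. Since $\one_S-\one_K=\sum_{w\in T}\sigma_w\one_{\{w\}}$, each vector $X_j=k\sigma_{w_j}B_{w_j}$ has mean $B(\one_S-\one_K)$. The error vector $\xi=B(q-\one_S)$ therefore equals $\frac1t\sum_j(X_j-\E X_j)$. By independence and~\eqref{eq:small},
\[
\E\|\xi\|_2^2\le\frac1t\,\E\|X_1\|_2^2=\frac kt\sum_{w\in T}\|B_w\|_2^2\le\frac{20kF}{m^2}.
\]
Fix $w_1,\dots,w_t$ for which $\|\xi\|_2^2\le20kF/m^2$, and let $(c,b)$ be the resulting guess.

\medskip\noindent\emph{Step 3: bounding the loss.}
Put $\eta=k/m$. Comparing~\eqref{eq:D} with~\eqref{eq:guess} gives $b_v-D_v=\eta-\xi_v$. The left side of~\eqref{eq:tight} thus exceeds $F=\sum_{v\in S}D_v$ by exactly
\[
\sum_{v\in S}(\eta-\xi_v)_++\sum_{v\notin S}(\xi_v-\eta)_+ .
\]
As $|\xi_v|\le\eta+\xi_v^2/(4\eta)$, this is at most
\[
2\eta s+\frac{\|\xi\|_2^2}{4\eta}\le\frac{2ks}{m}+\frac{5F}{m}\le\frac{9F}m .\qedhere
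\]
\end{proof}

\subsection{A Polynomial-Size LP}

Each guess $g=(c,b)\in\mathcal G$ receives a block of variables $\lambda_g\in\mathbb R$ and $x_g,r_g\in\mathbb R^V$. Below, $c$ and $b$ always denote the components of the guess $g$.
\begin{align}
\text{minimize}\quad&\frac12\sum_{g\in\mathcal G}\sum_{v\in V}\bigl(b_vx_{g,v}+r_{g,v}\bigr)\tag{product LP}\\
\text{subject to}\quad&\sum_{g\in\mathcal G}x_{g,v}=1&&\forall v\in V,\label{eq:cover}\\
&0\le x_{g,v}\le\lambda_g,\qquad r_{g,v}\ge0&&\forall g\in\mathcal G,\ v\in V,\label{eq:box}\\
&r_{g,v}\ge\lambda_g(d_v-b_v)+\sum_{w\in V}(1-B^c_{vw})\,x_{g,w}&&\forall g\in\mathcal G,\ v\in V.\label{eq:penalty}
\end{align}
When $x_g=\lambda_gp$, identity~\eqref{eq:D} shows that~\eqref{eq:penalty} says $r_{g,v}\ge\lambda_g(D_v^c(p)-b_v)$.

\begin{lemma}\label{lem:complete}
The product LP has a feasible solution of value at most $(1+\frac9m)\lp$.
\end{lemma}
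\begin{proof}
Let $z^*$ be an optimal solution of the chromatic cluster LP, and start with all variables of the product LP equal to zero. For each colored set $(S,c)$ with $S\neq\emptyset$, take the guess $g=(c,b)$ from Lemma~\ref{lem:guess}. Add to the block $(\lambda_g,x_g,r_g)$ the triple
\[
\Bigl(1,\ \one_S,\ \bigl((D_v^c(\one_S)-b_v)_+\bigr)_{v\in V}\Bigr),
\]
multiplied by the variable of $(S,c)$ in $z^*$. Each triple satisfies~\eqref{eq:box} and~\eqref{eq:penalty}. These constraints are homogeneous, so the sums satisfy them too. Constraint~\eqref{eq:cover} holds because $z^*$ is feasible. By~\eqref{eq:tight}, the value is at most $(1+\frac9m)\obj(z^*)$.
\end{proof}

\begin{lemma}\label{lem:sound}
A rational feasible solution of the product LP yields a feasible solution $z$ of the chromatic cluster LP, in product form, of no greater value.
\end{lemma}
\begin{proof}
A block with $\lambda_g=0$ has $x_g=0$ and contributes nonnegatively to the objective, so we discard it. For every other $g=(c,b)$, let $p_g=x_g/\lambda_g\in[0,1]^V$, and let $z$ be given by the triples $(\lambda_g,c,p_g)$. The colored sets containing $v$ have mass $\sum_g\lambda_gp_{g,v}=1$ by~\eqref{eq:cover}, so $z$ is feasible.

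Let $S$ contain each $v$ independently with probability $p_{g,v}$. Since $D_v^c$ is affine and does not depend on coordinate $v$, we have $\E[F^c(S)]=\sum_vp_{g,v}D_v^c(p_g)$. By~\eqref{eq:linearize}, \eqref{eq:box}, and~\eqref{eq:penalty},
\[
2\obj(z)=\sum_{g,v}\lambda_g\,p_{g,v}D_v^c(p_g)
\le\sum_{g,v}\lambda_g\Bigl(p_{g,v}b_v+\bigl(D_v^c(p_g)-b_v\bigr)_+\Bigr)
\le\sum_{g,v}\bigl(b_vx_{g,v}+r_{g,v}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solution}]
The product LP is feasible by Lemma~\ref{lem:complete}, and its objective is nonnegative on feasible solutions by the proof of Lemma~\ref{lem:sound}. Its encoding length is $n^{O(m^2)}\cdot\poly(|L|)$, so a rational optimal solution can be found within the stated time. By the two lemmas, this solution gives a feasible $z$ in product form with $\obj(z)\le(1+\frac9m)\lp$.
\end{proof}

\end{document}
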